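\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\bC}{\mathbb C}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Hessenberg schemes over hook sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hessenberg schemes parametrize the flags which a given matrix moves by a bounded amount. We prove that the Hessenberg schemes of a semisimple matrix with at most one multiple eigenvalue are reduced. We list their irreducible components and show that these have the singularities of Schubert varieties. We also prove that Hessenberg schemes form a flat family over every sheet of hook type. This establishes, for hook types, conjectures of Insko--Precup and Goldin--Precup. Finally, we show that for semisimple matrices with several multiple eigenvalues the components need not be normal or Cohen--Macaulay.
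\end{abstract}

\maketitle

\section*{Introduction}

Let $x$ be a complex $n\times n$ matrix, and let $h:\{1,\dots,n\}\to\{1,\dots,n\}$ be a weakly increasing function with $h(j)\ge j$ for all $j$. The conditions $xV_j\subseteq V_{h(j)}$ on a complete flag $V_\bullet$ define the \emph{Hessenberg scheme} $\Hess(x,h)$. We are concerned with its scheme structure and its irreducible components when $x$ is not regular. For the matrices considered here, $\Hess(x,h)$ can be compared with a scheme of matrices which is stable under two copies of a Borel subgroup, and hence with a union of Schubert varieties in the flag manifold of $\bC^{2n}$.

If $x$ is regular semisimple, then $\Hess(x,h)$ is smooth \cite{DPS}. Insko and Precup conjectured that it is reduced for every semisimple $x$ \cite[Conjecture~5.4]{IP}. They checked this for $n\le5$ and for the standard function $h(j)=\min(j+1,n)$, and in the latter case they determined the components, which are smooth. Reducedness is also known in codimension one \cite{EPS}, and for semisimple $x$ of rank one, where the components are Richardson varieties \cite{GP1}.

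A second conjecture concerns the dependence on $x$. The sheets of $\mathfrak{gl}_n$ are indexed by partitions $\lambda$ of $n$: the sheet $\g_\lambda$ consists of the matrices whose invariant factors have degrees $\lambda_1,\lambda_2,\dots$. Goldin and Precup conjectured that Hessenberg schemes degenerate flatly, inside each sheet, to nilpotent ones \cite{GP2}. They proved this for the minimal sheet $\lambda=(2,1^{n-2})$; for the regular sheet $\lambda=(n)$ see \cite{AFZ}. Recently it was shown that the dimension of $\Hess(x,h)$ is constant on every sheet \cite{HPR}, and the components for subregular $x$ and standard $h$ were studied in \cite{Sub}.

The minimal, subregular and regular sheets all correspond to hook partitions. We call $x$ a \emph{hook matrix} if it lies in $\g_\lambda$ for some $\lambda=(r+1,1^{n-r-1})$. A semisimple matrix is a hook matrix if and only if it has at most one multiple eigenvalue. We prove the following.

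\begin{thm}\label{A}
Let $x$ be a semisimple hook matrix, and let $h$ be arbitrary. Then $\Hess(x,h)$ is reduced, and so is every scheme-theoretic intersection of its irreducible components. Each component is smoothly equivalent, at each of its points, to a Schubert variety for $GL_{2n}$. In particular, it is normal and Cohen--Macaulay, with rational singularities.
\end{thm}

The components are listed in Theorem~\ref{components}, with their dimensions, in terms of rook placements. The same scheme of matrices controls the degenerations of $\Hess(x,h)$.

\begin{thm}\label{B}
For every $h$, the schemes $\Hess(x,h)$ form a flat family along every smooth curve in a hook sheet. In particular, if $x\in\g_\lambda$ is a hook matrix, then $\Hess(x,h)$ degenerates flatly to the Hessenberg scheme of a nilpotent matrix of Jordan type $\lambda$.
\end{thm}

In view of \cite{IP,GP1} and Theorem~\ref{A}, one may ask whether the components of a semisimple Hessenberg variety are always normal, or always Cohen--Macaulay. Both questions have a negative answer.

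\begin{thm}\label{C}
Let $d\ge2$ and $n=6d+1$. There are a semisimple matrix $x$, with eigenvalues of multiplicity at most two, and a function $h$ with the following property. Some irreducible component of $\Hess(x,h)$, taken with its reduced structure, has a point at which it has $d$ analytic branches and is not Cohen--Macaulay.
\end{thm}

With respect to the two conjectures, Theorems \ref{A} and \ref{B} are partial results. We do not treat flatness over the other sheets. Reducedness does require some hypothesis on $x$ (Remark~\ref{Gauss}), and we do not know whether it holds when exactly two eigenvalues are multiple.

Section~\ref{setup} contains the notation and the facts on Schubert varieties that we need. Theorem~\ref{B} is proved in Section~\ref{flat}. Section~\ref{ic} is devoted to Theorem~\ref{A} and the list of components, and Section~\ref{several} to Theorem~\ref{C}.

\section{The setup}\label{setup}

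\subsection{General definitions}
Let $G=GL_n(\bC)$. Let $B$ and $T$ be the subgroups of upper triangular and of diagonal matrices, and let $\g$, $\fb$ be the Lie algebras of $G$, $B$. We write $\pi:G\to G/B$ for the projection. Put
\[
D_h=\{(i,j): i\le h(j)\},\qquad H=\{y\in\g: y_{ij}=0\text{ for }(i,j)\notin D_h\}.
\]
The space $H$ contains $\fb$ and is stable under left and right multiplication by $B$.

\begin{definition}
$\Hess(x,h)$ is the closed subscheme of $G/B$ whose preimage in $G$ is the scheme-theoretic preimage of $H$ under $g\mapsto g^{-1}xg$.
\end{definition}

This agrees with the usual determinantal scheme structure \cite{ITW}. It is unchanged when a scalar is added to $x$, or when $x$ is multiplied by a nonzero scalar. For scalar $x$ it is the whole flag manifold, and we exclude this case from now on.

Two pointed schemes are \emph{smoothly equivalent} if they are joined by a chain of smooth morphisms respecting the points. Smooth equivalence preserves reducedness, normality, the Cohen--Macaulay property, rational singularities and the number of analytic branches.

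\subsection{Matrix Schubert varieties}
Fix $1\le r\le n-1$, and let $M_r$ be the variety of matrices of rank $r$. It is smooth of dimension $r(2n-r)$, with tangent space $\g y+y\g$ at $y$.

A \emph{placement} $\sigma$ is a set of $r$ cells of the $n\times n$ square, called rooks, in distinct rows and columns. We identify $\sigma$ with its $0/1$ matrix. The $B\times B$--orbits in $M_r$ are the sets $B\sigma B$. Let $Z_\sigma$ be the closure of $B\sigma B$ in $M_r$, and let $\rho_{ij}(y)$ be the rank of the submatrix of $y$ with rows $i,\dots,n$ and columns $1,\dots,j$. By \cite{Fu},
\begin{equation}\label{closure}
Z_\sigma=\{y\in M_r:\rho_{ij}(y)\le\rho_{ij}(\sigma)\text{ for all }i,j\}.
\end{equation}

The following realization is also due to Fulton \cite{Fu}. Taking the lower left $n\times n$ block is a smooth surjection $GL_{2n}\to\g$. The preimage of the closure of $B\sigma B$ in $\g$ is closed, irreducible, and stable on both sides under the Borel subgroup of $GL_{2n}$. Hence it is also the preimage of a Schubert variety. Schubert varieties are normal and Cohen--Macaulay with rational singularities, and their scheme-theoretic intersections are reduced \cite{RR,Ra}. The same is therefore true of the varieties $Z_\sigma$.

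\subsection{Hook matrices}
The minimal polynomial of a matrix in $M_r$ has degree at most $r+1$. Let $\cS_r\subset M_r$ be the open subset where equality holds. Exactly $n-r$ invariant factors of $y\in\cS_r$ are divisible by $t$, so the invariant factors are $tf(t),t,\dots,t$, with $f$ monic of degree $r$. The hook sheet for $\lambda=(r+1,1^{n-r-1})$ is thus $\cS_r+\bC\cdot\mathrm{Id}$.

Let $c_k(y)$ be the sum of the principal $k\times k$ minors of $y$. Up to sign, $c_1(y),\dots,c_r(y)$ are the coefficients of $f$. We identify $\bA^r$ with the space of monic polynomials of degree $r$, in such a way that $\chi=(c_1,\dots,c_r)$ sends $y$ to $f$. For $f\in\bA^r$, let $x_f\in\cS_r$ be the direct sum of the companion matrix of $tf(t)$ and a zero matrix.

\begin{lem}\label{Phi}
The map $\Phi:G\times\bA^r\to\cS_r$, $(g,f)\mapsto g^{-1}x_fg$, is smooth and surjective, and $\chi(\Phi(g,f))=f$.
\end{lem}

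\begin{proof}
Only smoothness needs proof. The centralizer of $y=\Phi(g,f)$ has dimension $\sum_i(2i-1)\lambda_i=r+(n-r)^2$. Hence $[\g,y]$ has codimension $r$ in $T_yM_r$. This subspace lies in the image of $d\Phi$ and in the kernel of $d\chi$, and $d\chi\circ d\Phi$ has rank $r$. So $d\Phi$ is onto.
\end{proof}

\section{Flat families over hook sheets}\label{flat}

Let $R=\bC[y_{ij}]$ be the coordinate ring of $\g$. Let $I\subset R$ be generated by the minors of size $r+1$, and let $L\subset R$ be generated by the $y_{ij}$ with $(i,j)\notin D_h$. The scheme-theoretic intersection
\[
Z=H\cap M_r
\]
is open in $\mathrm{Spec}\,R/(I+L)$. In general it is not equidimensional, so the usual flatness criterion for Cohen--Macaulay schemes does not apply to it. We apply that criterion to a larger ring instead, and pass to a direct summand.

The \emph{diagonal term} of the minor with rows $i_0<\dots<i_r$ and columns $j_0<\dots<j_r$ is $y_{i_0j_0}\cdots y_{i_rj_r}$. Let $J$ be the ideal generated by the diagonal terms. We use two known facts \cite{St,HT}.
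\begin{itemize}
\item The minors form a Gr\"obner basis of $I$ for any term order under which their leading terms are the diagonal terms.
\item The ring $R/J$ is Cohen--Macaulay of dimension $r(2n-r)$.
\end{itemize}

\begin{prop}\label{free}
The ring $R/(I+L)$ is reduced, and it is a free module over the polynomial ring $\bC[c_1,\dots,c_r]$.
\end{prop}

\begin{proof}
Give $y_{ij}$ the weight $n^2-(i-j)^2$, and write $\ini(F)$ for the sum of the terms of largest weight in a polynomial $F$. By the rearrangement inequality, the initial form of a minor is its diagonal term. For the same reason
\[
\ini(c_k)=\varepsilon_k:=e_k(y_{11},\dots,y_{nn}),
\]
the $k$-th elementary symmetric polynomial in the diagonal entries. We refine the weight to a term order.

\emph{Step 1: $\ini(I+L)=J+L$.}
Suppose that the diagonal term of a minor lies in $L$, say $i_k>h(j_k)$. Then all entries in rows $i_k,\dots,i_r$ and columns $j_0,\dots,j_k$ lie in $L$. The side lengths of this block add up to $r+2$, so the whole minor lies in $L$.

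Consider the $S$--polynomial of a minor and a variable of $L$. Either their leading terms are coprime, or, by the above, the $S$--polynomial lies in the monomial ideal $L$. In both cases it reduces to zero. By Buchberger's criterion, the minors and the variables of $L$ form a Gr\"obner basis. So $I+L$ and $J+L$ have the same Hilbert series, and the inclusion $J+L\subseteq\ini(I+L)$ is an equality. As $J+L$ is generated by squarefree monomials, $I+L$ is radical.

\emph{Step 2: $\varepsilon_1,\dots,\varepsilon_r$ is a regular sequence on $R/J$.}
Each irreducible component of $\mathrm{Spec}\,R/J$ is a coordinate subspace, given by a set $\Gamma$ of $r(2n-r)$ cells. The product of any $r+1$ distinct variables on a diagonal $i-j=k$ belongs to $J$. So $\Gamma$ has at most $\min(r,n-|k|)$ cells on this diagonal. Since
\[
\sum_{|k|<n}\min(r,n-|k|)=r(2n-r),
\]
all these bounds are attained. In particular, $\Gamma$ has exactly $r$ cells on the main diagonal, and $\varepsilon_1,\dots,\varepsilon_r$ cut out a subset of codimension $r$ in every component. Since $R/J$ is Cohen--Macaulay, they form a regular sequence.

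\emph{Step 3: the same sequence is regular on $R/(J+L)$.}
The ring $R/J$ is the direct sum of the span of the monomials in $L$ and the span of the other monomials. No variable $y_{ii}$ lies in $L$, so both summands are modules over $\bC[y_{11},\dots,y_{nn}]$. The second summand is isomorphic to $R/(J+L)$, and the claim follows from Step~2.

\emph{Step 4: $c_1,\dots,c_r$ is a regular sequence on $R/(I+L)$.}
Put $I_k=I+L+(c_1,\dots,c_k)$ and $J_k=J+L+(\varepsilon_1,\dots,\varepsilon_k)$. Assume that $\ini(I_{k-1})=J_{k-1}$; for $k=1$ this is Step~1.

Let $F$ be homogeneous with $c_kF\in I_{k-1}$. Then $\varepsilon_k\ini(F)\in J_{k-1}$, so $\ini(F)\in J_{k-1}$ by Step~3. We can therefore lower the weight of $F$ by subtracting an element of $I_{k-1}$ of the same degree. Repeating this gives $F\in I_{k-1}$, so $c_k$ is a nonzerodivisor modulo $I_{k-1}$. The Hilbert series of $R/I_k$ and $R/J_k$ are now both obtained from that of $R/I_{k-1}$ by multiplying by $1-t^k$. Hence the inclusion $J_k\subseteq\ini(I_k)$ is an equality, and the induction continues.

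A positively graded algebra is free over the subalgebra generated by a homogeneous regular sequence. This completes the proof.
\end{proof}

\begin{thm}\label{family}
The closed subscheme of $\cS_r\times G/B$ defined by $g^{-1}xg\in H$ is flat over $\cS_r$.
\end{thm}

\begin{proof}
Let $\mathcal X\subset\bA^r\times G/B$ be the family with fibres $\Hess(x_f,h)$. Its preimage in $G\times\bA^r$ is $\Phi^{-1}(Z)$. By Lemma~\ref{Phi}, the projection $\Phi^{-1}(Z)\to\bA^r$ is the composite of a smooth map to $Z$ with $\chi:Z\to\bA^r$. The latter is flat by Proposition~\ref{free}. So $\mathcal X$ is flat over $\bA^r$.

The pullback along $\Phi$ of the family in the statement is isomorphic to $G\times\mathcal X\to G\times\bA^r$. Since $\Phi$ is faithfully flat, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $\tau\mapsto x(\tau)$ be a morphism from a smooth irreducible curve to $\cS_r+\bC\cdot\mathrm{Id}$. The pairs $(\tau,c)$ such that $x(\tau)-c$ has rank at most $r$ form a closed set, which is finite and surjective over the curve. Normalizing a dominant component gives a finite flat cover of the curve, on which $x(\tau)-c$ is a morphism to $\cS_r$. The family is flat over this cover by Theorem~\ref{family}, and hence over the curve.

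For the degeneration we may assume $x=x_f$. Put $f_\tau(t)=\tau^rf(t/\tau)$. Then $x_{f_\tau}$ is conjugate to $\tau x$ for $\tau\ne0$, and $x_{f_0}$ is nilpotent of type $\lambda$.
\end{proof}

\begin{cor}
The Hilbert polynomial of $\Hess(x,h)$, with respect to any ample line bundle on $G/B$, is constant on each hook sheet.
\end{cor}

\begin{rem}
Goldin and Precup state their conjecture for the schematic closure, in $\g\times\bA^1$, of the preimage of a one-parameter family in $G\times\bA^1$. For hook sheets, the coordinate ring of this closure embeds into a torsion-free $\bC[\tau]$--module, so it is flat too. We make no claim about its fibres along the non-invertible matrices.
\end{rem}

\section{Irreducible components for semisimple hook matrices}\label{ic}

In this section $x$ is a semisimple hook matrix. After conjugating and subtracting a scalar, we assume that $x$ is diagonal of rank $r$, with distinct nonzero eigenvalues. For a closed $B\times B$--stable subscheme $Z'\subseteq M_r$, let $Y(Z')\subseteq G/B$ be the subscheme defined by $g^{-1}xg\in Z'$. Thus $\Hess(x,h)=Y(Z)$.

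\subsection{Comparison with Schubert varieties}
The next proposition is an analogue, for singular matrices, of Lusztig's observation that regular semisimple classes are transversal to the Bruhat cells \cite{Lu}. The reduction to torus fixed points in its proof is standard.

\begin{prop}\label{smooth}
The map $\psi:B\times G\to M_r$, $(b,g)\mapsto bg^{-1}xg$, is smooth.
\end{prop}

\begin{proof}
Put $y=g^{-1}xg$. The map is smooth at $(b,g)$ if and only if
\[
\fb y+[\g,y]=\g y+y\g .
\]
This condition is invariant under conjugation of $y$ by $B$. So it fails on a closed $T$--stable subset of $G/B$. If this subset is not empty, it contains a $T$--fixed point, at which $y=\diag(y_1,\dots,y_n)$.

For such $y$, the right hand side is spanned by the matrix units $E_{ij}$ with $y_i\neq0$ or $y_j\ne0$. If $i\ne j$, our hypothesis gives $y_i\ne y_j$, so $E_{ij}\in[\g,y]$. If $i=j$, then $E_{ii}\in\fb y$. Hence the subset is empty.
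\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
For every $Z'$ as above we have smooth morphisms
\begin{equation}\label{roof}
Y(Z')\longleftarrow B\times\pi^{-1}(Y(Z'))=\psi^{-1}(Z')\longrightarrow Z',
\end{equation}
and the left one is surjective. The scheme $Z$ is reduced by Proposition~\ref{free}, hence so is $\Hess(x,h)$.

The irreducible components of $Z$ are $B\times B$--stable, so they are among the $Z_\sigma$. A smooth morphism sends generic points of components to generic points of components. Therefore the irreducible components of $\Hess(x,h)$ are those of the schemes $Y(Z_\sigma)$, where $Z_\sigma$ runs over the components of $Z$, and each of them arises from a unique $\sigma$.

By \eqref{roof}, $Y(Z_\sigma)$ is everywhere smoothly equivalent to a Schubert variety. In particular it is normal, so its irreducible components are its connected components. An intersection of components of $\Hess(x,h)$ is thus open and closed in some $Y(Z_{\sigma_1}\cap\dots\cap Z_{\sigma_l})$, which is reduced by \eqref{roof}.
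\end{proof}

\subsection{The list of components}

\begin{definition}
A placement $\sigma\subseteq D_h$ is \emph{saturated} if the following holds. Every cell of $D_h$ which shares a row or a column with a rook lies weakly above a rook of its column, or weakly to the right of a rook of its row.
\end{definition}

Let $\delta(\sigma)$ be the number of cells outside $D_h$ which share a row or a column with a rook.

\begin{lem}\label{sat}
$Z_\sigma$ is an irreducible component of $Z$ if and only if $\sigma$ is saturated. In this case its codimension in $M_r$ is $\delta(\sigma)$.
\end{lem}

\begin{proof}
Let $\sigma\subseteq D_h$. Since $Z$ is reduced, the orbit $B\sigma B$ is open in $Z$ if and only if $T_\sigma Z=\fb\sigma+\sigma\fb$. The space $T_\sigma M_r$ is spanned by the cells sharing a row or a column with a rook, and $T_\sigma Z=H\cap T_\sigma M_r$. The space $\fb\sigma+\sigma\fb$ is spanned by the cells weakly above a rook or weakly to the right of a rook. Both assertions follow.
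\end{proof}

Fix a saturated placement $\sigma$, with occupied columns $a_1<\dots<a_r$ and occupied rows $b_1<\dots<b_r$. We call $j\in\{0,\dots,n\}$ a \emph{cut} if every rook in the first $j$ columns lies in the first $j$ rows. Put
\[
K(\sigma)=\bigl\{\#\{k:a_k\le j\}: j\text{ is a cut}\bigr\}=\{0=k_0<k_1<\dots<k_s=r\}.
\]

\begin{lem}\label{diag}
\begin{enumerate}
\item We have $a_k\le b_k$ for all $k$.
\item A diagonal matrix with support $S=\{j_1<\dots<j_r\}$ lies in $Z_\sigma$ if and only if $a_k\le j_k\le b_k$ for all $k$.
\item For such $S$ and every cut $j$, we have $\#(S\cap[1,j])=\#\{k:a_k\le j\}$.
\item If $0<k<r$ and $k\notin K(\sigma)$, then $a_{k+1}\le b_k+1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Otherwise, take the least $j$ such that the first $j$ rows contain more rooks than the first $j$ columns. Then column $j$ is empty, and there is a rook $(i,j')$ with $i\le j<j'$. The cell $(i,j)\in D_h$ contradicts saturation.

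(2) Applied to the first $j$ columns and to the rows $i,\dots,n$, condition \eqref{closure} reads
\[
\#(S\cap[1,j])\le\#\{k:a_k\le j\},\qquad \#(S\cap[i,n])\le\#\{k:b_k\ge i\}.
\]
These inequalities are equivalent to the stated ones. If they hold, then for $i\le j$
\[
\rho_{ij}(\sigma)\ge\#\{k:a_k\le j\}+\#\{k:b_k\ge i\}-r\ge\#(S\cap[i,j]).
\]
This gives all the conditions \eqref{closure}, those with $i>j$ being trivial.

(3) By (2), the number $\#(S\cap[1,j])$ is at least $\#\{k:b_k\le j\}$ and at most $\#\{k:a_k\le j\}$. At a cut, the upper bound does not exceed the lower one.

(4) Suppose that $a_{k+1}\ge b_k+2$, and put $j=b_k$. The first $j$ rows and the first $j$ columns each contain $k$ rooks, and column $j+1$ is empty. Since $k\notin K(\sigma)$, the index $j$ is not a cut. So there is a rook $(i,j')$ with $i\le j$ and $j'>j+1$. The cell $(i,j+1)$ contradicts saturation.
\end{proof}

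\begin{thm}\label{components}
The irreducible components of $\Hess(x,h)$ are in bijection with the pairs consisting of
\begin{itemize}
\item a saturated placement $\sigma$ of $r$ rooks in $D_h$, and
\item an ordered partition of the nonzero eigenvalues of $x$ into subsets of sizes $k_1-k_0,\dots,k_s-k_{s-1}$.
\end{itemize}
The component attached to such a pair has dimension $\binom n2-\delta(\sigma)$.
\end{thm}

\begin{proof}
By Lemma~\ref{sat} and the proof of Theorem~\ref{A}, it remains to find the connected components of $Y(Z_\sigma)$ for saturated $\sigma$. Let $O$ be the conjugacy class of $x$. Since $B$ and the centralizer of $x$ are connected, these components correspond to the connected components of $Z_\sigma\cap O$. Each of the latter contains a diagonal matrix, because each of the former contains a $T$--fixed point.

Read the nonzero entries of a diagonal matrix in $Z_\sigma\cap O$ from left to right, and group them into subsets of the given sizes. By Lemma~\ref{diag}(1) and (2), every ordered partition occurs. For a cut $j$, all matrices in $Z_\sigma$ preserve $\bC^j$, and their spectrum on $\bC^j$ is locally constant on $Z_\sigma\cap O$. By Lemma~\ref{diag}(3), the ordered partition therefore depends only on the connected component.

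For the converse we use the following claim. Let $y,y'\in Z_\sigma\cap O$ be distinct diagonal matrices which differ by exchanging the entries $j$ and $j+1$, where $j$ is not a cut. Then $y$ and $y'$ lie in the same connected component.

To see this, let $y''$ be any conjugate of $y$ under the group $GL_2$ acting on these two coordinates. For $(i',j')\ne(j+1,j)$, the submatrix defining $\rho_{i'j'}$ meets the $2\times2$ block in the whole block, its first column, its second row, or not at all. In each case $\rho_{i'j'}(y'')\le\max(\rho_{i'j'}(y),\rho_{i'j'}(y'))$. Moreover $\rho_{j+1,j}(y'')\le1\le\rho_{j+1,j}(\sigma)$. So $y''\in Z_\sigma$, which proves the claim.

Now take a diagonal matrix in $Z_\sigma\cap O$ with support $\{j_1<\dots<j_r\}$. If $k$ is the least index with $j_k>a_k$, we may move the entry in position $j_k$ one step to the left. The new matrix lies in $Z_\sigma$ by Lemma~\ref{diag}(2), and $j_k-1$ is not a cut by Lemma~\ref{diag}(3). Repeating this, we reach the support $\{a_1,\dots,a_r\}$. So the component depends only on the order of the nonzero entries.

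Finally, let $0<k<r$ with $k\notin K(\sigma)$. By Lemma~\ref{diag}(4), we may take $j_k=a_{k+1}-1$ and $j_l=a_l$ for $l\ne k$. Then $j_k$ is not a cut, again by Lemma~\ref{diag}(3). So the $k$-th and $(k+1)$-st nonzero entries can be exchanged within the component. These exchanges generate all reorderings that preserve the ordered partition.
\end{proof}

\begin{example}
Let $r=1$ and $h=(2,4,4,4)$. The saturated placements are $\{(2,1)\}$ and $\{(4,2)\}$. We get two components, of dimensions $4$ and $5$, in agreement with \cite{GP1,GP2}.
\end{example}

\begin{example}
Let $r=2$ and $h=(2,3,4,4)$. The saturated placements are the two-element subsets of $\{(2,1),(3,2),(4,3)\}$. We have $K(\sigma)=\{0,1,2\}$ for $\sigma=\{(2,1),(4,3)\}$, and $K(\sigma)=\{0,2\}$ for the other two. So there are four components, all of dimension $3$.
\end{example}

\section{Matrices with several multiple eigenvalues}\label{several}

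\subsection{A local model}
For $w\in\{1,2\}$ and $d,e\ge1$, let $X(w,d,e)$ be the affine scheme of tuples of polynomials $(p_1,\dots,p_w,q_1,\dots,q_w)$ in a variable $t$ such that
\[
\deg p_m\le d,\qquad\deg q_m\le e,\qquad \sum_m q_mp_m=0 .
\]
Put $k=d+e+1$, $n=2k+d+e+w$ and $k'=n-k+1$. Choose distinct nonzero numbers $\alpha_i,\beta_i,\gamma_i$, and let $x=\diag(s_1,\dots,s_n)$ have the entries
\[
\gamma_1,\dots,\gamma_k,\ \alpha_1,\dots,\alpha_d,\ \underbrace{0,\dots,0}_{w},\ \beta_1,\dots,\beta_e,\ \gamma_k,\dots,\gamma_1 .
\]
Define
\[
h(j)=\begin{cases}
k+d+w&\text{if }k\le j\le k+d,\\
k'&\text{if }k+d<j<k',\\
\min(j+1,n)&\text{otherwise.}
\end{cases}
\]

\begin{prop}\label{model}
An open subscheme of $\Hess(x,h)$ admits a smooth surjection with irreducible fibres onto $U\times X(w,d,e)$, where $U$ is a nonempty open subset of an affine space.
\end{prop}

\begin{proof}
Let $y$ be a lower triangular matrix with diagonal $x$. For $j<i$ put
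\[
F_{ij}(t)=\sum_{j=j_0<j_1<\dots<j_l=i}\ \frac{y_{j_lj_{l-1}}\cdots y_{j_1j_0}}{(t-s_{j_1})\cdots(t-s_{j_{l-1}})} .
\]
We think of this as a sum over paths from $j$ to $i$. Suppose that $s_i=s_j$. Solving the eigenvector equation one row at a time, we see that $s_j$ has a two-dimensional eigenspace if and only if $F_{ij}(s_j)=0$.

Each of these equations expresses $y_{ij}$ through entries closer to the diagonal, so together they define a smooth scheme $O_-$. Its points are the diagonalizable matrices $y$. They form the orbit of $x$ under the lower unitriangular group $N_-$. We regard $N_-$ as an open subset of $G/B$. Then $u\mapsto u^{-1}xu$ induces a smooth surjection
\[
\Hess(x,h)\cap N_-\longrightarrow O_-\cap H,
\]
whose fibres are cosets of a unipotent group.

We compute $O_-\cap H$. Let $W$ be the set of the $w$ positions of the eigenvalue $0$. If $w=2$, the equation for this eigenvalue says that the entry joining the two positions vanishes. We set it equal to zero. For $m\in W$, put
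\[
p_m=F_{mk}(t)\prod_{l}(t-\alpha_l),\qquad q_m=F_{k'm}(t)\prod_l(t-\beta_l).
\]
Let $1\le i\le k$. By the choice of $h$, a path from $i$ to $n+1-i$ with nonzero contribution begins with $i,i+1,\dots,k$, visits exactly one element of $W$, and ends with $k',k'+1,\dots,n+1-i$. Up to a nonzero constant, the equation for $\gamma_i$ is therefore
\begin{equation}\label{eqs}
\prod_{j=i}^{k-1}y_{j+1,j}\cdot\prod_{j=k'}^{n-i}y_{j+1,j}\cdot\sum_{m\in W}q_m(\gamma_i)\,p_m(\gamma_i)=0 .
\end{equation}

Sorting paths by their last step gives $p_m=\sum_{l=0}^dy_{m,k+l}\,g_l(t)$. Here the $g_l$ are polynomials of degree at most $d$, which depend only on the entries $y_{ij}$ with $k\le j<i\le k+d$. Suppose that $y_{k+l,k}=1$ for $1\le l\le d$ and that the other such entries vanish. Then
\[
g_0=\prod_{l'}(t-\alpha_{l'}),\qquad g_l=\prod_{l'\ne l}(t-\alpha_{l'})\quad(l\ge1).
\]
These form a basis of the polynomials of degree at most $d$. So, on a nonempty open set, we may replace the coordinates $y_{m,k},\dots,y_{m,k+d}$ by the coefficients of $p_m$. Sorting paths by their first step, we may likewise replace $y_{k'-e,m},\dots,y_{k',m}$ by the coefficients of $q_m$.

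The remaining coordinates are the entries with no index in $W$. Let $U$ be the open set of their values on which both replacements are invertible and the monomials in \eqref{eqs} are nonzero. Over $U$, the equations say that $\sum_m q_mp_m$ vanishes at $\gamma_1,\dots,\gamma_k$. This polynomial has degree less than $k$, so the equations generate the ideal of its coefficients.
\end{proof}

\subsection{Components with several branches}

\begin{proof}[Proof of Theorem~\ref{C}]
Take $w=2$ and $e=d-1$, so that $n=6d+1$. By Proposition~\ref{model}, it suffices to find a component of $X=X(2,d,d-1)$ with the stated properties.

We regard $p=(p_1,p_2)$ and $q=(q_1,q_2)$ as pairs of binary forms of degrees $d$ and $d-1$, and put $q^\perp=(q_2,-q_1)$. Let $X^\circ\subset X$ be the open subset on which $q_1$ and $q_2$ have no common zero in $\bP^1$. Its points are the pairs $(\ell q^\perp,q)$, with $\ell$ a linear form. So $X^\circ$ is irreducible of dimension $2d+2$. Its closure $C$, with the reduced structure, is a component of $X$.

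Let $\widetilde C$ be the variety of triples $([\ell],p,q)$, where $\ell$ is a nonzero linear form, $p=\ell p'$, and the pairs $p'$ and $q^\perp$ are linearly dependent over $\bC$. It is a fibre bundle over $\bP^1$ whose fibre is the variety of $2\times2d$ matrices of rank at most one. Hence it is irreducible, and it is smooth where $p\ne0$. Forgetting $[\ell]$ is a proper map $\nu:\widetilde C\to X$. Its image is irreducible and contains $X^\circ$, so it equals $C$.

We restrict to the open set $p\neq0$. There $\nu$ is finite, because $\ell$ divides $p_1$ and $p_2$. If in addition $q\ne0$, then $[\ell]$ is determined by $(p,q)$. So $\nu$ is birational, and over this open set it is the normalization of $C$.

Let $o\in C$ be the point given by $q=0$ and $p=(\ell_1\cdots\ell_d,0)$, where the $\ell_i$ are pairwise non-proportional linear forms. The fibre of $\nu$ over $o$ has $d$ points, so $C$ has $d$ analytic branches at $o$.

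Two branches can meet only at points with at least two preimages. At such a point $q=0$, and $p_1,p_2$ have a common quadratic factor. These points form a set of dimension $2+2(d-1)=\dim C-2$. Thus the spectrum of the completed local ring at $o$ is disconnected by removing a closed subset of codimension at least two. By Hartshorne's connectedness theorem \cite{Ha}, this cannot happen for a Cohen--Macaulay local ring.
\end{proof}

\begin{example}
For $d=2$ we have $n=13$, and we may take
\begin{align*}
x&=\diag(1,2,3,4,5,6,0,0,7,4,3,2,1),\\
h&=(2,3,4,8,8,8,10,10,10,11,12,13,13).
\end{align*}
\end{example}

\begin{rem}\label{Gauss}
For $w=1$, the ideal of $X(1,d,e)$ is a generic Gaussian ideal, and it is well known not to be radical; see \cite{CVV}. For instance, if $p=u_0+u_1t$ and $q=v_0+v_1t$, then $u_0v_1$ is not in the ideal, whereas
\[
(u_0v_1)^2=u_0v_1(u_0v_1+u_1v_0)-(u_0v_0)(u_1v_1)
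\]
is. By Proposition~\ref{model}, the reducedness in Theorem~\ref{A} does not extend to all matrices with three multiple eigenvalues.
\end{rem}

\end{document}
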